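\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\iota}

\begin{document}

\title{An Elementary Proof of Uniqueness for the Blind Phaseless Short-Time Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\normalsize In ptychography, a signal of length $N$ and a window of length $W$ must often be recovered together from the magnitudes of their short-time Fourier transform. Bendory, Edidin and Eldar showed that fewer than $10(N+W)$ magnitudes determine a generic pair, up to trivial ambiguities. In this paper, we give a short, self-contained proof of their theorem. It needs only the factorization of polynomials in one variable, Vandermonde matrices, and the algebraic dependence of $b+1$ polynomials in $b$ variables. It uses a subset of the original measurements, of size less than $8(N+W)$.

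The original theorem tacitly assumes that the sampled frequencies are distinct. We replace this assumption by a weaker, explicit lower bound on $N$, and show that the statement is false if no lower bound is imposed.

As a side result, we prove that $3s$ consecutive Fourier magnitudes determine $s$ missing entries of a generic signal of length greater than $2s$.
\end{abstract}

\section{Introduction}

A one-dimensional signal is not determined by its Fourier magnitudes, because the roots of its $z$-transform can be reflected in the unit circle without changing them~\cite{bruck,BP15}. A common remedy is to measure the Fourier magnitudes of overlapping sections of the signal, cut out by a sliding window. In ptychography and in ultra-short pulse characterization the window is often unknown as well. The data are then called the phaseless blind short-time Fourier transform (STFT) of the pair.

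Bendory, Edidin and Eldar~\cite{BEE} proved that a linear number of such measurements determines a generic signal and window. They recover the sections one after the other, and their argument has two demanding parts. To start the recursion, they study an incidence variety over the quotient of an algebraic set by a group of ambiguities. To continue it, they linearize the intensity equations in the quadratic monomials of the unknown entries and bound the rank of the resulting system. They also rely on a theorem of Beinert and Plonka~\cite{BP18} and on a separate uniqueness theorem for known phases. The later treatment of the periodic model by Bendory, Cheng and Edidin~\cite{BCE} extends the same technical results. We are not aware of another proof.

We keep the recursion and replace both demanding parts. For the start, we observe that the sections numbered $1$ and $3$ can be prescribed independently of each other, while the data determine the modulus of the product of one entry from each. Reflecting roots of one section therefore cannot be compensated by reflecting roots of the other. For the continuation, we observe that the equation $|f+\delta|=|f|$, with $\delta\neq0$, confines the complex number $f$ to a real line. This parametrizes the ambiguous sections explicitly, with too few parameters for them to be generic.

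Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the main result, Theorem~\ref{thm:main}. Section~\ref{sec:partial} presents the two propositions behind the observations above. The proofs are in Section~\ref{sec:proofs}, and the Appendix verifies two basic facts on genericity. No result of the cited papers is assumed.

\section{Problem formulation}\label{sec:model}

We write $[a,b]$ for an interval of integers, $\C^J$ for the space of sequences supported in a finite set $J\subset\mathbb{Z}$, and $S^1$ for the unit circle. A finitely supported sequence $f$ is identified with a Laurent polynomial, and we put
\[
f(z)=\sum_n f[n]z^n,\qquad f^*(z)=\sum_n\overline{f[n]}z^{-n}.
\]
We write $f'\simeq f$ if $|f'|=|f|$ on all of $S^1$, or equivalently if $f'(f')^*=ff^*$.

Fix integers $0<L<W\le N$, where $L$ is the step size. The signal $x\in\C^N=\C^{[0,N-1]}$ and the window $w\in\C^W=\C^{[0,W-1]}$ define the \emph{sections}
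\[
y_m[n]:=x[n]\,w[mL-n].
\]
The section $y_m$ is supported in
\[
J_m:=[\max(0,mL-W+1),\ \min(mL,N-1)],
\]
so that $|J_m|\le\min(mL+1,W)$. The index $m$ ranges over $0\le mL\le N+W-2$, that is, over $0\le m<M:=\lceil (N+W-1)/L\rceil$. The phaseless blind STFT consists of the numbers
\begin{equation}\label{eq:stft}
|\hat y[k,m]|=|y_m(\eta_k)|,\qquad \eta_k:=e^{-2\pi\I k/N}.
\end{equation}
The sections of a second pair $(x',w')$ are denoted by $y'_m$.

Three operations preserve every $|y_m|$ on $S^1$:
\begin{itemize}
\item \emph{Scaling.} For an $L$-periodic sequence of nonzero numbers $\lambda_n$, multiply $x[n]$ by $\lambda_n$ and $w[n]$ by $\lambda_{-n}^{-1}$. This does not change $y_m$.
\item \emph{Modulation.} For $\alpha,\beta\in S^1$, multiply $x[n]$ by $\alpha\beta^n$ and $w[n]$ by $\beta^n$. This multiplies $y_m$ by $\alpha\beta^{mL}$.
\item \emph{Swap.} Replace $(x,w)$ by $(\overline w,\overline x)\in\C^W\times\C^N$. This replaces $y_m$ by $z^{mL}y_m^*$.
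\end{itemize}
As in~\cite[Proposition~III.4]{BEE}, the \emph{trivial ambiguities} are generated by the scalings, the modulations and, if $N=W$, the swap.

\section{Main results}\label{sec:main}

We use the same notion of genericity as~\cite{BEE}, with complex spaces regarded as real ones.

\begin{defn}
A subset of $\R^a$ is \emph{thin} if some nonzero polynomial vanishes on it. A property holds for a \emph{generic} point if it holds outside a thin set.
\end{defn}

A finite union of thin sets is thin. In addition, every polynomial map $\Phi:\R^a\to\R^b$ has the following properties; see the Appendix.
\begin{itemize}
\item[(G1)] If $a<b$, then the image of $\Phi$ is thin. If $a=b$, then $\Phi$ maps thin sets to thin sets.
\item[(G2)] If $\Phi$ has dense image, then preimages of thin sets are thin.
\end{itemize}

We can now state the main result, which is proved in Section~\ref{sec:proof_main}.

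\begin{thm}\label{thm:main}
Let $R:=\min(2W-1,\,8L-1)$ and suppose that $N\ge R$. Then a generic pair $(x,w)\in\C^N\times\C^W$ is determined among all pairs, up to trivial ambiguities, by the measurements
\begin{equation}\label{eq:data}
|\hat y[k,m]|,\qquad 0\le m<M,\quad 0\le k<P(m):=\min(2mL+1,\,R).
\end{equation}
Their number is at most $1+8L(M-1)<8(N+W)$.
\end{thm}

Theorem~III.6 of~\cite{BEE} draws the same conclusion from the frequencies $0\le k\le\min(2mL+1,10L-3)$, which include those in~\eqref{eq:data}. It states no lower bound on $N$, but its proof treats these frequencies as distinct. Since $\eta_{k+N}=\eta_k$, they are distinct in every section exactly when $N\ge10L-2$, and this implies $N\ge R$. Hence Theorem~\ref{thm:main} contains the theorem of~\cite{BEE} with its tacit assumption made explicit, for every step size and every window length.

Some assumption of this kind is necessary. The next proposition, proved in Section~\ref{sec:proof_example}, shows that the unrestricted statement is false, and that the bound $N\ge R$ is sharp when $W=L+1\geq 3$.

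\begin{proposition}\label{prop:example}
If $L\ge2$ and $W=L+1\le N\le2L$, then a generic pair is not determined up to trivial ambiguities, even by the values of all $|y_m|$ on the whole unit circle.
\end{proposition}

For each $L$, the condition $N\ge R$ excludes only finitely many sizes $(N,W)$, and we do not classify those for which~\eqref{eq:stft} still gives uniqueness. Our proof needs only that $N>2L$ and that $\eta_1$ has order at least $\max(N,R)$. Thus, if the Fourier transform is zero-padded to length $\max(N,R)$, the theorem holds for every $N>2L$.

\section{Phase retrieval with side information on the entries}\label{sec:partial}

This section concerns ordinary Fourier phase retrieval. Its two propositions will handle the short and the long sections, respectively. In the first, the Fourier magnitude is known on the whole circle, and $f',g'$ denote arbitrary Laurent polynomials.

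\begin{proposition}\label{prop:short}
Let $J,K$ be finite intervals, and let $n\in J$ and $\ell\in K$.
\begin{itemize}
\item[(a)] For generic $f\in\C^J$, the conditions $f'\simeq f$ and $|f'[n]|=|f[n]|$ imply that
\begin{equation}\label{eq:alternative}
f'=cf\quad\text{or}\quad f'=cz^{2n}f^*\qquad\text{for some }c\in S^1.
\end{equation}
\item[(b)] For generic $(f,g)\in\C^J\times\C^K$, the conditions $f'\simeq f$, $g'\simeq g$ and $|f'[n]g'[\ell]|=|f[n]g[\ell]|$ also imply~\eqref{eq:alternative}.
\end{itemize}
\end{proposition}

Part (a) is essentially the theorem of Beinert and Plonka~\cite{BP18}. Like them, we reduce it to the nonvanishing of a polynomial. We check the nonvanishing by substituting monomials, and the same substitution gives part (b). For a known window, the moduli of entries of overlapping sections were compared in a similar spirit in~\cite{JEH}.

In the second proposition only a few frequencies are available, but most of the entries are known. The unknown ones lie in the set $S$.

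\begin{proposition}\label{prop:long}
Let $S\subset[0,N-1]$ have $s$ elements, where $3s\le N$, and let $J$ be a finite interval with $|J|>2s$. For generic $f\in\C^J$, the conditions
\[
f'-f\in\C^S\qquad\text{and}\qquad |f'(\eta_k)|=|f(\eta_k)|,\quad 0\le k<3s,
\]
imply that $f'=f$.
\end{proposition}

We do not require $S\subset J$. This proposition takes the place of~\cite[Corollary~IV.3]{BEE}, whose bound involves the difference set $S-S$. Counting the parameters of ambiguous signals is a standard method for generic measurement vectors; see~\cite{balan} and, for affine measurements, \cite{gao}. Here the measurement vectors are fixed, and the count succeeds because the frequencies are consecutive.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof_main}

Since $N\ge R\ge2L+1$, we have $M\ge4$, $J_1=[0,L]$, $L\in J_2$ and $2L\in J_3$. By the definition of the sections, every pair satisfies
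\begin{align}
y_0[0]\,y_2[L]&=y_1[0]\,y_1[L],\label{eq:id1}\\
y_1[L]\,y_3[2L]&=y_2[L]\,y_2[2L].\label{eq:id2}
\end{align}
These identities, the argument of Step~1, and the order of the recursion are taken from~\cite{BEE}.

We first specify the generic pairs. Each map $(x,w)\mapsto y_m\in\C^{J_m}$ is onto, as one sees by taking a window of ones. Moreover, the map
\[
(x,w)\mapsto(y_1,y_3)\in\C^{J_1}\times\C^{J_3}
\]
has dense image. Indeed, let $(f,g)$ be given with $f[0],\ldots,f[L]\neq0$. Put $w[j]=1$ for $0\le j<\min(2L,W)$ and $x[n]=f[n]$ for $0\le n\le L$. For $n\in J_3$, put $x[n]=g[n]$ if $n>L$, and $w[3L-n]=g[n]/f[n]$ if $n\le L$. Then $(y_1,y_3)=(f,g)$.

By (G2), for generic $(x,w)$ we may therefore apply Propositions~\ref{prop:short} and~\ref{prop:long} to each $y_m$ and to the pair $(y_1,y_3)$. We may also assume that the entries of $x$ and $w$ are nonzero and that, for each $m$, the numbers $|y_m[n]|$, $n\in J_m$, are distinct. Let $(x',w')\in\C^N\times\C^W$ be any pair with the same measurements~\eqref{eq:data}.

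\textbf{Step 0 (short sections):}
Call $y_m$ \emph{short} if $|J_m|\le4L$, and \emph{long} otherwise. The sections $y_0,\ldots,y_3$ are short. For a short section, $|y_m|^2-|y'_m|^2$ is a trigonometric polynomial of degree less than $|J_m|$ with $P(m)\ge2|J_m|-1$ distinct zeros. Hence $y'_m\simeq y_m$.

Below we scale, modulate and possibly swap $(x',w')$. These operations preserve the measurements and the relations $y'_m\simeq y_m$, and both $x'$ and $w'$ remain supported in $[0,N-1]$. We allow the swap even if $N>W$, and exclude that case at the end.

\textbf{Step 1 (the section $y_2$):}
The coefficient of $z^L$ in $y_1y_1^*$ is $\overline{y_1[0]}y_1[L]$, so $|y'_1[0]y'_1[L]|=|y_1[0]y_1[L]|$. Since $|y'_0[0]|=|y_0[0]|\neq0$, identity~\eqref{eq:id1} gives $|y'_2[L]|=|y_2[L]|$. By Proposition~\ref{prop:short}(a), $y'_2$ is a unimodular multiple of $y_2$ or of $z^{2L}y_2^*$. In the second case we swap $(x',w')$. Thus $y'_2=c_2y_2$ with $c_2\in S^1$.

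\textbf{Step 2 (the section $y_1$):}
Identity~\eqref{eq:id2} now gives $|y'_1[L]y'_3[2L]|=|y_1[L]y_3[2L]|$. By Proposition~\ref{prop:short}(b), $y'_1$ is a unimodular multiple of $y_1$ or of $z^{2L}y_1^*$. The latter has degree $2L$, whereas $y'_1$ has degree at most $L$. Thus $y'_1=c_1y_1$ with $c_1\in S^1$.

\textbf{Step 3 (normalization):}
Modulate $(x',w')$ so that $y'_0=y_0$ and $y'_1=y_1$. Then $y'_2[L]=y_2[L]$ by~\eqref{eq:id1}, and so $y'_2=y_2$. Since $y'_1=y_1$, the entries $w'[0],\ldots,w'[L]$ are nonzero, and we may scale so that $w'[j]=w[j]$ for $0\le j<L$. Consider the statement
\[
(H_m)\qquad x'[j]=x[j]\quad\text{and}\quad w'[j]=w[j]\qquad\text{for all }j\le mL.
\]
The equality $y'_0=y_0$ gives $x'[0]=x[0]$, and then $y'_1=y_1$ gives $(H_1)$. For $m\ge2$, the formulas
\[
y_m[j]=x[j]\,w[mL-j],\qquad y_m[mL-j]=x[mL-j]\,w[j],\qquad 0\le j<L,
\]
show that $(H_{m-1})$ and $y'_m=y_m$ together imply $(H_m)$. In particular, $(H_2)$ holds.

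\textbf{Step 4 (recursion):}
Let $m\ge3$, assume $(H_{m-1})$, and suppose that $n:=(m-1)L<N-1$. Then $m<M$ and $n,n+1\in J_m$. By $(H_{m-1})$, the sections $y'_m$ and $y_m$ agree on $[L,n]$. We claim that they are equal.

If $y_m$ is long, then $W>4L$ and $m\ge4$, so $P(m)=8L-1\ge6L$. The difference $y'_m-y_m$ is supported in
\[
S=\big([0,L-1]\cup[n+1,n+L]\big)\cap[0,N-1].
\]
Since $|S|\le2L$ and $|J_m|>4L$, Proposition~\ref{prop:long} gives $y'_m=y_m$.

If $y_m$ is short, then Proposition~\ref{prop:short}(a) gives $y'_m=cy_m$ or $y'_m=cz^{2n}y_m^*$. Since $n-1\ge L$, the second option would imply
\[
|y_m[n-1]|=|y'_m[n-1]|=|y_m[n+1]|\neq0,
\]
contrary to our choice of $(x,w)$. In the first option, $y'_m[n]=y_m[n]\ne0$ forces $c=1$.

Hence $(H_m)$ holds. The recursion continues until $mL\ge N-1$, at which point $(x',w')=(x,w)$. If we swapped in Step~1, then $x'$ is supported in $[0,W-1]$, and $x[N-1]\ne0$ forces $N=W$. Therefore only trivial ambiguities were used. \hfill$\square$

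\subsection{Proof of Proposition~\ref{prop:short}}

Part (a) follows from (b) by taking $K=\{0\}$ and letting $g'=g$ be a constant for which the exceptional polynomial of (b) does not vanish identically in $f$. To prove (b), translate $J$ and $K$ so that they start at $0$, and assume that $f$ and $g$ have no zero entries on these intervals.

We first recall the classical description of the relation $\simeq$; compare~\cite{bruck,BP15}. Let $p$ be the greatest common divisor of $f$ and $f'$ in $\C[z,z^{-1}]$, normalized to be a monic polynomial with $p(0)\ne0$. Write $f=pq$ and $f'=ph$. Then $qq^*=hh^*$ with $q$ and $h$ coprime, so $h$ divides $q^*$ and $q$ divides $h^*$. Hence $h=cz^rq^*$ for some integer $r$ and some $c\in S^1$. Treating $g$ in the same way, we obtain polynomials $p,q,u,v$, with $p,u$ monic, such that
\[
f=pq,\quad f'=cz^rpq^*,\qquad g=uv,\quad g'=c'z^tuv^*,\qquad c,c'\in S^1.
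\]
Since $f'[n]g'[\ell]\neq0$, the integers $r,t$ and the four degrees are bounded in terms of $J$ and $K$. We may therefore treat each choice of them separately.

By hypothesis, $(p,q,u,v)$ is a zero of
\[
F:=\big|(z^rpq^*)[n]\big|^2\,\big|(z^tuv^*)[\ell]\big|^2-\big|(pq)[n]\big|^2\,\big|(uv)[\ell]\big|^2 .
\]
We regard $F$ as a real polynomial in the free coefficients of $p,q,u,v$. Because $p$ and $u$ are monic, these coefficients form a space of the same dimension as $\C^J\times\C^K$. If $F$ is not the zero polynomial, then by (G1) the pair $(f,g)=(pq,uv)$ lies in a thin set, which we discard.

Suppose then that $F$ is the zero polynomial, and let $d_1=\deg p$ and $d_2=\deg q$. By homogeneity in $p$ and continuity, $F$ vanishes when $p$ and $q$ are replaced by arbitrary polynomials of degrees at most $d_1$ and $d_2$. Replace them by $z^a$ and $z^b$, and keep the given $u,v$, for which both factors at the index $\ell$ are nonzero. We find that
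\begin{equation}\label{eq:lines}
a+b=n\iff r+a-b=n\qquad\text{for all }(a,b)\in[0,d_1]\times[0,d_2].
\end{equation}
Since $n\in J=[0,d_1+d_2]$, some point $(a,b)$ of this rectangle satisfies $a+b=n$, and then $r=2b$. If $d_1,d_2\ge1$, the rectangle also contains one of the four points $(a\pm1,b\pm1)$. That point satisfies exactly one of the two equations in~\eqref{eq:lines}, which is impossible. If $d_2=0$, then $q$ is constant and $r=0$, so $f'$ is a unimodular multiple of $f$. If $d_1=0$, then $p=1$ and $r=2n$, so $f'=cz^{2n}f^*$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:long}}

Suppose that $\delta:=f'-f\ne0$. Let $Z$ be the set of $k\in[0,3s-1]$ with $\delta(\eta_k)=0$. Let $V\subset\C^S$ be the subspace of elements that vanish at $\eta_k$ for all $k\in Z$, and let $d$ be its complex dimension. Since $\delta\in V$, we have $1\le d\le s$.

An element of $\C^S$ is determined by its values at any $s$ consecutive frequencies. Indeed, up to nonzero column factors, the matrix of this evaluation is the Vandermonde matrix with the distinct nodes $\eta_1^n$, $n\in S$. In particular, this evaluation is injective on $V$, so each of the blocks $[0,s-1]$, $[s,2s-1]$ and $[2s,3s-1]$ contains at least $d$ indices outside $Z$. As $3d\ge2d+1$, we can choose $T\subset[0,3s-1]\setminus Z$ with $|T|=2d+1$.

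For $k\in T$, the equation $|f(\eta_k)+\delta(\eta_k)|=|f(\eta_k)|$ says that $f(\eta_k)/\delta(\eta_k)$ has real part $-1/2$. Hence $(f(\eta_k))_{k\in T}$ lies in the image of the polynomial map
\[
V\times\R^T\to\C^T,\qquad(\delta,\tau)\mapsto\Big(\big(-\tfrac12+\I\tau_k\big)\,\delta(\eta_k)\Big)_{k\in T}.
\]
The source has real dimension $4d+1$ and the target has real dimension $4d+2$, so the image is thin by (G1). Since $|T|\le2s+1\le|J|$, the evaluation map $\C^J\to\C^T$ is onto by Lagrange interpolation. By (G2), $f$ lies in a thin set that depends only on $Z$ and $T$, and there are finitely many choices of these. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:example}}\label{sec:proof_example}

Here $M=3$ and $J_2=[L,N-1]$, and~\eqref{eq:id1} still holds. Write $y_1=(z-\rho)h$ and put $f=(1-\overline\rho z)h$, so that $f\simeq y_1$. Generically, the $L$ roots of $y_1$ and their reflections in $S^1$ are $2L$ distinct points. As $L\ge2$, the polynomial $f$ is then a multiple of neither $y_1$ nor $z^Ly_1^*$.

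Comparing the coefficients of $z^L$ in $ff^*=y_1y_1^*$ shows that $c:=f[0]f[L]/(y_1[0]y_1[L])$ lies in $S^1$. Define
\[
x'=\big(y_0[0],\,f[1],\ldots,f[L],\,cy_2[L+1],\ldots,cy_2[N-1]\big),\qquad w'=\big(1,\ldots,1,\,f[0]/y_0[0]\big).
\]
Then $y'_0=y_0$, $y'_1=f$ and, by~\eqref{eq:id1}, $y'_2=cy_2$. Thus $y'_m\simeq y_m$ for all $m$. However, a trivial ambiguity can only turn $y_1$ into a multiple of $y_1$ or of $z^Ly_1^*$. \hfill$\square$

\appendix[Background on generic properties]

We verify (G1) and (G2) for $\Phi=(\Phi_1,\ldots,\Phi_b):\R^a\to\R^b$. Recall that more than $a$ polynomials in $a$ variables always satisfy a nonzero polynomial relation. If $a<b$, a relation among $\Phi_1,\ldots,\Phi_b$ shows that the image of $\Phi$ is thin.

If $a=b$ and $F$ is a nonzero polynomial on $\R^a$, take a nonzero relation $H(F,\Phi_1,\ldots,\Phi_b)=0$. Since $F\neq0$, we may divide $H$ by the largest power of its first variable that divides it. Then $H(0,\cdot)$ is a nonzero polynomial, and it vanishes on the image of the zero set of $F$. This proves (G1).

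Finally, if $\Phi$ has dense image and $F$ is a nonzero polynomial on $\R^b$, then $F\circ\Phi$ is a nonzero polynomial on $\R^a$. This proves (G2).

\end{document}
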